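\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ten}{\otimes}
\newcommand{\half}{\tfrac{1}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A direct presentation of the pro-$l$-unipotent fundamental group of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

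\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Pri04}, Pridham showed that Frobenius weights constrain the fundamental group of a variety $X$ over $\bar{\bF}_q$, much as Hodge theory does for complex varieties (\cite{DGMS}, \cite{Morgan}). His main result (\cite{Pri04} Theorem 3.2) says that, for $X$ smooth or proper, the $\Q_l$-Malcev Lie algebra of $\pi_1(X,\bar{x})$ has generators $\HH^1(X,\Q_l)^{\vee}$ and relations indexed by $\HH^2(X,\Q_l)^{\vee}$. The relations respect weights, and their leading terms are dual to half the cup product. The purpose of this paper is to prove that theorem by writing the relations down.

The original proof rests on a deformation theory over nilpotent Lie algebras, governed by simplicial deformation complexes. The simplest earlier proof I know is that of \cite{Pri09} \S 2, which adapts \cite{Hain} \S 5 and applies more generally to completions relative to a reductive group. Even when that group is trivial, it has several stages. One forms the unipotent completion and shows that it is mixed. One identifies the cohomology of its Lie algebra with that of the pro-algebraic group, and uses group extensions to embed $\HH^2$ of the latter in $\HH^2$ of $\pi_1$. Hopf's formula then yields the relations, and the cup product is followed through each comparison. More recently, Hu and Wang (\cite{HW}) have obtained the resulting bounds on bracket length, and further cases, from minimal models of rectified $E_\infty$-algebras.

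The proof given here replaces these stages by one change of variable. A continuous map $\omega$ from $\pi_1$ to a nilpotent Lie algebra is a homomorphism for the Campbell--Hausdorff product when $d\omega+B\omega=0$, where $d$ is the coboundary and $B$ collects the non-linear terms of the product. Choose a linear map $h$ with $dhd=d$. The substitution $\omega\mapsto\omega+hB\omega$ is invertible, and it turns the equation into two conditions: the new variable has coefficients in $\HH^1$, and a Lie series in it with coefficients in $\HH^2$ vanishes. This is already a presentation, and it proves the existence of the Malcev Lie algebra at the same time. The series respects weights once the linear maps defining it do, and half the cup product is just the term $\half[x,y]$ of the Campbell--Hausdorff formula. No obstruction theory, minimal model, or cohomology of Lie algebras or algebraic groups is involved. From geometry, I use only Deligne's theorem on weights and the standard comparison of the cohomology of $\pi_1$ with that of $X$ in degrees at most two, both of which are also used in \cite{Pri09}.

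The substitution is Kuranishi's (\cite{Kur}, see also \cite{GM}); for versions over nilpotent $L_\infty$-algebras, see \cite{Getzler} and \cite{Ban} Theorem 1.13. The series $\Omega$ below is an analogue for group cochains of Chen's formal power series connection (\cite{Chen}). Wang-Erickson (\cite{WE}) has used splittings of group cochains to present deformation rings, by way of $A_\infty$-algebras. Grading a cochain model by generalised eigenspaces of Frobenius is an idea from \cite{Weil2} \S 5, developed further in \cite{CH}. What I add is the observation that the substitution can be applied to the Campbell--Hausdorff law itself, with associativity standing in for the Bianchi identity, and that with one lemma of linear algebra this gives all of Pridham's theorem.

Section \ref{homs} constructs the presentation, and Section \ref{weights} makes it respect weights. The theorem follows in Section \ref{structure} (Theorem \ref{main}), with its consequences: the relations are quadratic for $X$ smooth and proper, and of bracket length at most four for $X$ smooth.

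\section{Homomorphisms to unipotent groups}\label{homs}

Vector spaces and tensor products are taken over $\Q_l$. Write $\cN$ for the category of finite-dimensional nilpotent Lie algebras, and $\Gamma_1\g=\g$, $\Gamma_{n+1}\g=[\g,\Gamma_n\g]$ for the lower central series. For $\g\in\cN$, the group $\exp(\g)$ is the space $\g$, with its $l$-adic topology and the Campbell--Hausdorff product (\cite{Se} Part I, Chapter IV)
$$
x*y=x+y+\beta(x,y),\qquad \beta(x,y)=\half[x,y]+\tfrac{1}{12}[x-y,[x,y]]+\cdots.
$$
Here $\beta$ is a universal Lie series with rational coefficients, whose terms have bracket length at least two.

For $V$ finite-dimensional, $L(V)=\prod_{n\ge1}L_n(V)$ denotes the free pro-nilpotent Lie algebra on $V$, with $L_n(V)$ spanned by the brackets of length $n$. Ideals in it are understood to be closed, and homomorphisms of topological groups or pro-nilpotent Lie algebras to be continuous.

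\begin{definition}
The Malcev Lie algebra $\cL(G,\Q_l)$ of a pro-finite group $G$ is a pro-nilpotent Lie algebra equipped with bijections
$$
\Hom(\cL(G,\Q_l),\g)\cong\Hom(G,\exp(\g)),
$$
natural in $\g\in\cN$. By Yoneda's lemma, it is unique if it exists.
\end{definition}

\subsection{A change of variable}

Fix a pro-finite group $G$, and let $C^n$ be the space of continuous functions $G^n\to\Q_l$. Define $d:C^1\to C^2$ by
$$
(da)(s,t)=a(s)+a(t)-a(st).
$$
Its image lies in the space $Z^2\subset C^2$ of cocycles, the functions $z$ with
\begin{equation}\label{cocycle}
z(s,t)+z(st,u)=z(t,u)+z(s,tu).
\end{equation}
Throughout Sections \ref{homs} and \ref{weights}, we suppose given an exact sequence
\begin{equation}\label{seq}
0\to H^1\to C^1\xrightarrow{d}Z^2\xrightarrow{\cl}H^2,
\end{equation}
with $H^1$ and $H^2$ finite-dimensional. The map $\cl$ need not be surjective.

Choose linear maps
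\begin{equation}\label{hp}
h:C^2\to C^1,\quad p:C^2\to H^2,\qquad\text{with}\quad dhd=d,\quad p|_{Z^2}=\cl.
\end{equation}
Thus $h$ extends a section of $d:C^1\to dC^1$, and $p$ extends $\cl$, so that $pd=0$. Neither map is required to be continuous.

For $\g\in\cN$, the space $C^n\ten\g$ consists of the continuous maps $G^n\to\g$. We let $d,h,p$ act on the first factor, and Lie algebra homomorphisms on the second.

\begin{definition}
For $\omega\in C^1\ten\g$, define $B\omega\in C^2\ten\g$ and $T\omega\in C^1\ten\g$ by
$$
(B\omega)(s,t)=\beta(\omega(s),\omega(t)),\qquad T\omega=\omega+hB\omega.
$$
\end{definition}

The maps $B$ and $T$ are not linear, but they are natural in $\g$.

\begin{lemma}\label{bij}
The map $T:C^1\ten\g\to C^1\ten\g$ is a bijection.
\begin{proof}
The solutions of $T\omega=\eta$ are the fixed points of $\Phi(\omega)=\eta-hB\omega$. If $\omega\equiv\omega'$ modulo $\Gamma_n\g$, then $\Phi(\omega)\equiv\Phi(\omega')$ modulo $\Gamma_{n+1}\g$, because $\beta$ has no linear term. Since $\g$ is nilpotent, some iterate of $\Phi$ is constant, so $\Phi$ has exactly one fixed point.
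\end{proof}
\end{lemma}

\begin{lemma}\label{key}
An element $\omega\in C^1\ten\g$ is a homomorphism $G\to\exp(\g)$ if and only if
$$
dT\omega=0\quad\text{and}\quad pB\omega=0.
$$
\begin{proof}
Set $\kappa=d\omega+B\omega$, so that
$$
\omega(s)*\omega(t)=\omega(st)+\kappa(s,t).
$$
By (\ref{hp}), we have $dh\kappa=dT\omega$ and $p\kappa=pB\omega$. Both conditions therefore hold if $\kappa=0$.

Conversely, suppose that they hold, with $\g\ne0$. They then hold for the image of $\omega$ modulo the centre of $\g$, so by induction on $\dim\g$ the values of $\kappa$ are central. For $z$ central, $(x+z)*y=x*y+z=x*(y+z)$. Hence
\begin{align*}
(\omega(s)*\omega(t))*\omega(u)&=\omega(stu)+\kappa(st,u)+\kappa(s,t),\\
\omega(s)*(\omega(t)*\omega(u))&=\omega(stu)+\kappa(s,tu)+\kappa(t,u),
\end{align*}
and associativity shows that $\kappa$ satisfies (\ref{cocycle}). As $\cl(\kappa)=p\kappa=0$, we may write $\kappa=d\alpha$ with $\alpha\in C^1\ten\g$. Then $\kappa=dhd\alpha=dh\kappa=0$.
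\end{proof}
\end{lemma}

\subsection{The universal solution}

Write $H_i=(H^i)^{\vee}$, $L=L(H_1)$ and $L_n=L_n(H_1)$. Take a basis $\{a_i\}$ of $H^1$, with dual basis $\{x_i\}$, and put
$$
\xi=\sum_i a_i\ten x_i\in H^1\ten H_1.
$$
Lemma \ref{bij}, applied to the quotients $L/\Gamma_nL$, gives a unique series $\Omega=\sum_{n\ge1}\Omega_n$, with $\Omega_n\in C^1\ten L_n$, such that $T\Omega=\xi$. Define
$$
f=pB\Omega\in H^2\ten\Gamma_2L,
$$
and regard it as a linear map $f:H_2\to\Gamma_2L$. Sorting by bracket length, we have
\begin{equation}\label{rec}
\Omega_1=\xi,\qquad \Omega_n=-h(B\Omega)_n,\qquad f_n=p(B\Omega)_n\qquad(n\ge2),
\end{equation}
where $(B\Omega)_n$ involves only $\Omega_1,\ldots,\Omega_{n-1}$.

\begin{theorem}\label{pres}
The Malcev Lie algebra of $G$ is $L/(f(H_2))$, and $\Omega$ induces the universal homomorphism.
\begin{proof}
For $\g\in\cN$, the map $\phi\mapsto\phi\xi$ is a bijection from $\Hom(L,\g)$ to $H^1\ten\g$, which is the kernel of $d$ on $C^1\ten\g$. By naturality, $T(\phi\Omega)=\phi\xi$. Lemma \ref{bij} therefore shows that $\phi\mapsto\phi\Omega$ is a bijection
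$$
\Hom(L,\g)\to\{\omega\in C^1\ten\g\,:\,dT\omega=0\},
$$
natural in $\g$. Since $pB(\phi\Omega)=\phi f$, Lemma \ref{key} says that $\Hom(G,\exp(\g))$ is the subset corresponding to those $\phi$ which kill $f(H_2)$.
\end{proof}
\end{theorem}

\section{Weights on cochains}\label{weights}

Fix a prime power $q$. An element of $\bar{\Q}_l$ has weight $w\in\Z$ if it is algebraic over $\Q$ and its complex conjugates all have absolute value $q^{w/2}$.

\begin{definition}
Let $M$ be a vector space, of any dimension, with an automorphism $F$. Define $\cW_wM$ to consist of the vectors killed by $P(F)$, for some non-zero polynomial $P$ over $\Q_l$ whose roots all have weight $w$. Call $M$ mixed if $M=\sum_w\cW_wM$. A linear map $M\to N$, not necessarily commuting with $F$, preserves weights if it sends $\cW_wM$ into $\cW_wN$ for every $w$.
\end{definition}

By primary decomposition, the sum $\sum_w\cW_wM$ is direct, and it contains every vector killed by a polynomial in $F$ each of whose roots has a weight. Maps commuting with $F$ preserve weights. Since eigenvalues multiply, weights add under tensor products. We give the dual of a finite-dimensional space the contragredient action, which changes the signs of the weights.

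\begin{lemma}\label{split}
Let $u:M\to N$ be a linear map which commutes with $F$ and has mixed kernel. Then there is a weight-preserving linear map $v:N\to M$ with $uvu=u$.
\begin{proof}
Suppose that $u(m)\in\cW_wN$. Then $P(F)m\in\ker u$ for some $P$ with roots of weight $w$. As $\ker u$ is mixed, $m$ lies in $\bigoplus_j\cW_jM$, and its component of weight $w$ also maps to $u(m)$. Thus every element of $\cW_w(uM)=uM\cap\cW_wN$ has a preimage in $\cW_wM$.

Choose a basis $S_w$ of each $\cW_w(uM)$. Extend $\bigcup_wS_w$ to a basis $S$ of $uM$, and extend each $S_w$ to a basis $S_w\sqcup S'_w$ of $\cW_wN$. The elements of $S'_w$ are independent in $\cW_w(N/uM)$, so $S\cup\bigcup_wS'_w$ is linearly independent. Let $v$ send each element of $S$ to a preimage, taken in $\cW_wM$ for elements of $S_w$. Let it kill every $S'_w$, and extend it linearly to $N$ in any way.
\end{proof}
\end{lemma}

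Now let $\sigma$ be an automorphism of $G$, and let $F$ act on each $C^n$ as pullback by $\sigma$. Assume that $F$ also acts on $H^2$, commuting with $\cl$, and that $H^1$ and $H^2$ are mixed. The spaces $H_i$ and $L_n$ then inherit weight decompositions. We set $\cW_wL=\prod_n\cW_wL_n$.

\begin{proposition}\label{homog}
The maps $h$ and $p$ can be chosen so that $f:H_2\to L$ preserves weights.
\begin{proof}
Applied to $d:C^1\to C^2$, whose kernel is $H^1$, Lemma \ref{split} gives a weight-preserving $h$. Applied to the inclusion $Z^2\to C^2$, it gives a weight-preserving retraction $r$, and we take $p=\cl\circ r$.

Call an element of $M\ten N$ balanced if it lies in $\bigoplus_w\cW_wM\ten\cW_{-w}N$. The element $\Omega_1=\xi$ is balanced. Suppose that $\Omega_1,\ldots,\Omega_{n-1}$ are. The two pullbacks $C^1\to C^2$ commute with $F$, so the functions $(s,t)\mapsto\Omega_j(s)$ and $(s,t)\mapsto\Omega_j(t)$ are balanced for $j<n$. Now $(B\Omega)_n$ is a linear combination of iterated brackets of these functions, and the bracket
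$$
[c\ten x,c'\ten x']=cc'\ten[x,x']
$$
adds weights in each factor, since $F(cc')=F(c)F(c')$. Hence $(B\Omega)_n$ is balanced, and by (\ref{rec}) so are $\Omega_n$ and $f_n$. Finally, a balanced element of $H^2\ten L_n$ is the same thing as a weight-preserving map $H_2\to L_n$.
\end{proof}
\end{proposition}

\section{The fundamental group of a variety}\label{structure}

Let $X_0$ be a smooth or proper variety over $\bF_q$, with $X=X_0\ten_{\bF_q}\bar{\bF}_q$ connected, and let $l$ be a prime not dividing $q$. Take $\bar{x}\in X(\bar{\bF}_q)$. After a finite extension of $\bF_q$, which does not affect weights, this point is rational. The Frobenius endomorphism of $X$ then fixes $\bar{x}$, and induces an automorphism $\sigma$ of $G=\pi_1(X,\bar{x})$. Pullback by the same endomorphism is the geometric Frobenius $F$ on
$$
\HH^i(X,\Q_l)=\bigl(\varprojlim_m\HH^i(X,\Z/l^m)\bigr)\ten_{\Z_l}\Q_l.
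$$

\subsection{Cohomology in low degrees}

We quote three facts about \'etale cohomology.
\begin{enumerate}
\item[(E1)] The groups $\HH^i(X,\Z/l^m)$ are finite, and the spaces $\HH^i(X,\Q_l)$ are finite-dimensional (\cite{SGA}, Th\'eor\`emes de finitude, and \cite{Mi} V.1.11).
\item[(E2)] There is a Hochschild--Serre spectral sequence
$$
\HH^i(G,\varinjlim_Y\HH^j(Y,\Z/l^m))\Longrightarrow\HH^{i+j}(X,\Z/l^m),
$$
where $Y$ runs over the pointed connected finite \'etale Galois covers of $X$ (\cite{Mi} III.2.20--21). Its edge maps $\HH^i(G,\Z/l^m)\to\HH^i(X,\Z/l^m)$ are pullback from the finite \'etale site, so they are natural and respect cup products.
\item[(E3)] The spaces $\HH^i(X,\Q_l)$ are mixed. Their weights lie in $[i,2i]$ if $X$ is smooth, and equal $i$ if $X$ is smooth and proper (\cite{Weil2} 3.3.3--3.3.6, with Poincar\'e duality).
\end{enumerate}

The next lemma is standard (compare \cite{Pri09} \S 2.1).

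\begin{lemma}\label{compare}
There is an $F$-equivariant exact sequence {\rm(\ref{seq})} with $H^i=\HH^i(X,\Q_l)$, in which $\cl$ sends the cocycle $(s,t)\mapsto a(s)b(t)$ to $a\cup b$, for all $a,b\in H^1$.
\begin{proof}
Every $\Z/l^m$-torsor on a cover $Y$ becomes trivial on a further cover, so $\varinjlim_Y\HH^1(Y,\Z/l^m)=0$. The edge maps in (E2) are therefore bijective for $i=1$ and injective for $i=2$.

Since $G$ is compact, every element of $C^n$ takes values in $\Z_l$ after multiplication by a power of $l$. Reducing cocycles modulo $l^m$, passing to the limit and inverting $l$, we obtain an isomorphism $\ker d\cong\HH^1(X,\Q_l)$ and a map $\cl:Z^2\to\HH^2(X,\Q_l)$ with $\cl\circ d=0$. These are compatible with $F$ and with cup products.

Suppose that $\cl(z)=0$. After scaling, $z$ takes values in $\Z_l$ and has class zero in every $\HH^2(X,\Z/l^m)$, hence in every $\HH^2(G,\Z/l^m)$. The continuous solutions $a:G\to\Z/l^m$ of $da\equiv z$ thus form a coset of the finite group $\HH^1(X,\Z/l^m)$. An inverse limit of non-empty finite sets is non-empty, so $z=da$ for some continuous $a:G\to\Z_l$.
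\end{proof}
\end{lemma}

\subsection{Generators and relations}

\begin{theorem}[\cite{Pri04} Theorem 3.2]\label{main}
For $X$ smooth or proper, there is a weight-preserving linear map
$$
f:\HH^2(X,\Q_l)^{\vee}\to\Gamma_2L(\HH^1(X,\Q_l)^{\vee})
$$
such that
$$
\cL(\pi_1(X,\bar{x}),\Q_l)\cong L(\HH^1(X,\Q_l)^{\vee})/(f(\HH^2(X,\Q_l)^{\vee})).
$$
Modulo $\Gamma_3$, it is dual to half the cup product: if $\{a_i\}$ is a basis of $\HH^1(X,\Q_l)$, with dual basis $\{x_i\}$, then the quadratic part of $f$ is
$$
f_2(\lambda)=\sum_{i,j}\lambda(\half\,a_i\cup a_j)\,[x_i,x_j].
$$
\begin{proof}
By Lemma \ref{compare}, (E1) and (E3), the hypotheses of Sections \ref{homs} and \ref{weights} hold. Choose $h$ and $p$ as in Proposition \ref{homog}. Then $f=pB\Omega$ preserves weights, and Theorem \ref{pres} gives the isomorphism. For the quadratic part, we have
$$
(B\Omega)_2(s,t)=\half[\xi(s),\xi(t)]=\sum_{i,j}\half\,a_i(s)a_j(t)\,[x_i,x_j],
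$$
and $p$ sends the cocycle $a_i(s)a_j(t)$ to $a_i\cup a_j$.
\end{proof}
\end{theorem}

\begin{corollary}
For $X$ smooth and proper, $f=f_2$. Thus $\cL(\pi_1(X,\bar{x}),\Q_l)$ has a quadratic presentation, with relations dual to the cup product.
\begin{proof}
By (E3), $H_2$ has weight $-2$ and $L_n$ has weight $-n$, so $f_n=0$ unless $n=2$.
\end{proof}
\end{corollary}

\begin{corollary}
For $X$ smooth, $f=f_2+f_3+f_4$. Thus $\cL(\pi_1(X,\bar{x}),\Q_l)$ is defined by finitely many relations, involving only brackets of lengths $2$, $3$ and $4$.
\begin{proof}
By (E3), the weights of $H_2$ are at least $-4$, and those of $L_n$ are at most $-n$.
\end{proof}
\end{corollary}

\begin{corollary}
For $X$ smooth and projective with $\HH^1(X,\Q_l)\ne0$, the Lie algebra $\cL=\cL(\pi_1(X,\bar{x}),\Q_l)$ is not free, even modulo $\Gamma_3$.
\begin{proof}
Let $n=\dim X$, and let $\eta$ be an ample class. By the Hard Lefschetz Theorem (\cite{Weil2} 4.1.1) and Poincar\'e duality, the pairing $(a,b)\mapsto\eta^{n-1}\cup a\cup b$ on $H^1$ is non-degenerate. Hence $f_2=\sum_{i<j}(a_i\cup a_j)\ten[x_i,x_j]$ is non-zero. So $\cL/\Gamma_3\cL$ has the same abelianisation as $L/\Gamma_3L$, but smaller dimension.
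\end{proof}
\end{corollary}

\begin{remark}
The proof never used the action of Frobenius on $\cL=\cL(G,\Q_l)$. However, the weights given by the presentation agree with those of that action, as they do in \cite{Pri09}. To see this, let $\g=\cL/\Gamma_n\cL$ with $n\ge2$, and let $\rho\in C^1\ten\g$ be the image of $\Omega$. By universality, there is an automorphism $\sigma_*$ of $\g$ with $\sigma_*\circ\rho=\rho\circ\sigma$, and $F$ acts on $\g$ as $\sigma_*^{-1}$. This induces the contragredient action on $\g/\Gamma_2\g=H_1$. Each $\Gamma_j\g/\Gamma_{j+1}\g$ is a quotient of $H_1^{\ten j}$, so $\g$ is mixed. Now $\rho$ is an $F$-equivariant map $\g^{\vee}\to C^1$, so it is balanced. As in Proposition \ref{homog}, it follows that $T\rho=\sum_ia_i\ten x_i$ is balanced in $C^1\ten\g$. Thus $H_1\to\g$ preserves weights, and hence so does $L\to\g$.
\end{remark}

\addcontentsline{toc}{section}{Bibliography}
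\begin{thebibliography}{DGMS75}

\bibitem[Ban17]{Ban}
R.~Bandiera.
\newblock Descent of Deligne--Getzler $\infty$-groupoids.
\newblock arXiv:1705.02880, 2017.

\bibitem[CH22]{CH}
J.~Cirici and G.~Horel.
\newblock \'Etale cohomology, purity and formality with torsion coefficients.
\newblock {\em J. Topol.}, 15:2270--2297, 2022.

\bibitem[Che77]{Chen}
K.-T. Chen.
\newblock Iterated path integrals.
\newblock {\em Bull. Amer. Math. Soc.}, 83:831--879, 1977.

\bibitem[Del77]{SGA}
P.~Deligne.
\newblock {\em Cohomologie \'etale (SGA $4\frac12$)}.
\newblock Lecture Notes in Mathematics 569. Springer, 1977.

\bibitem[Del80]{Weil2}
P.~Deligne.
\newblock La conjecture de Weil. II.
\newblock {\em Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem[DGMS75]{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan.
\newblock Real homotopy theory of K\"ahler manifolds.
\newblock {\em Invent. Math.}, 29:245--274, 1975.

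\bibitem[Get09]{Getzler}
E.~Getzler.
\newblock Lie theory for nilpotent $L_\infty$-algebras.
\newblock {\em Ann. of Math.}, 170:271--301, 2009.

\bibitem[GM90]{GM}
W.~M. Goldman and J.~J. Millson.
\newblock The homotopy invariance of the Kuranishi space.
\newblock {\em Illinois J. Math.}, 34:337--367, 1990.

\bibitem[Hai97]{Hain}
R.~Hain.
\newblock Infinitesimal presentations of the Torelli groups.
\newblock {\em J. Amer. Math. Soc.}, 10:597--651, 1997.

\bibitem[HW26]{HW}
R.~Hu and G.~Wang.
\newblock $\Q_p$-homotopy types and applications to topology and algebraic geometry.
\newblock arXiv:2608.25389, 2026.

\bibitem[Kur62]{Kur}
M.~Kuranishi.
\newblock On the locally complete families of complex analytic structures.
\newblock {\em Ann. of Math.}, 75:536--577, 1962.

\bibitem[Mil80]{Mi}
J.~S. Milne.
\newblock {\em \'Etale cohomology}.
\newblock Princeton University Press, 1980.

\bibitem[Mor78]{Morgan}
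J.~W. Morgan.
\newblock The algebraic topology of smooth algebraic varieties.
\newblock {\em Publ. Math. IH\'ES}, 48:137--204, 1978.

\bibitem[Pri04]{Pri04}
J.~P. Pridham.
\newblock The structure of the pro-$l$-unipotent fundamental group of a smooth variety.
\newblock arXiv:math/0401378, 2004.

\bibitem[Pri09]{Pri09}
J.~P. Pridham.
\newblock Weight decompositions on \'etale fundamental groups.
\newblock {\em Amer. J. Math.}, 131:869--891, 2009. arXiv:math/0510245.

\bibitem[Ser92]{Se}
J.-P. Serre.
\newblock {\em Lie algebras and Lie groups}.
\newblock Lecture Notes in Mathematics 1500. Springer, second edition, 1992.

\bibitem[WE18]{WE}
C.~Wang-Erickson.
\newblock Presentations of non-commutative deformation rings via $A_\infty$-algebras and applications to deformations of Galois representations and pseudorepresentations.
\newblock arXiv:1809.02484, 2018.

\end{thebibliography}
\end{document}
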